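\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Girth, words and stabiliser chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D06; Secondary 20P05, 05C80}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Liebeck and Shalev on the girth of random Cayley graphs of finite classical groups, and on the probability that a word is trivial in such a group. The proof applies the orbit--stabiliser theorem along a single basis. It treats all types together, and needs nothing about the groups beyond their orders and the form they preserve.
\end{abstract}

\maketitle

\section{Introduction}

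Let $S$ be a sequence of $k$ elements of a finite group $G$, and let $\Gamma(G,S)$ be its undirected Cayley graph. A cycle in this graph gives a non-trivial reduced relation of the same length among the terms of $S$. So the girth, the length of a shortest cycle, is large when $S$ satisfies no short relation.

For random $S$, Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} showed that the girth has order $\log|G|$ in simple groups of Lie type of bounded rank. Eberhard \cite{Eb} obtained a lower bound of order $n^{1/3}$ for $S_n$. Classical groups of unbounded rank were handled by Liebeck and Shalev \cite[Thm.~1]{LiSh}, and we reprove their theorem in the following explicit form. Here $Cl_n(q)$ is a classical group over $\F_q$ whose natural module has dimension $n$; both the simple groups and the matrix groups are allowed (see Section~2).

\begin{theorem}\label{girth}
Let $k\ge2$ and $B=1/(12+2\log_2(2k-1))$. Let $G=Cl_n(q)$ with $n\ge9$, and let $S$ consist of $k$ independent uniform elements of $G$. With probability at least $1-q^{4-n/2}$, the girth of $\Gamma(G,S)$ is greater than $Bn$. In particular it is greater than $b\sqrt{\log|G|}$, where $b=B/\sqrt{2\log q}$, with probability tending to $1$ as $|G|\to\infty$.
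\end{theorem}

This is deduced from an estimate for a single word. For $w$ in the free group $F_k$, write $P_G(w)$ for the proportion of $g\in G^k$ with $w(g)=1$. Larsen and Shalev \cite{LaSh} showed that, for fixed $w\neq1$ and large simple $G$, this is at most a fixed negative power of $|G|$. The next result, which is \cite[Thm.~4]{LiSh}, determines the best uniform exponent for classical groups of large dimension to within a factor $2+\e$.

\begin{theorem}\label{prob}
Let $\e>0$ and $c=9(1+\frac2\e)$. If $w\in F_k$ is a reduced word of length $\ell\ge1$, and $G=Cl_n(q)$ with $n\ge c\ell$, then
\[
P_G(w)\le |G|^{-\frac{1}{(2+\e)\ell}}.
\]
\end{theorem}

The constant $B$ above is larger than the one in \cite{LiSh}. The values of $c$ recorded there are recovered in a remark at the end of Section~2.

The proof in \cite{LiSh}, which builds on \cite{Eb}, follows a vector through the letters of $w$ and then starts again outside the span of the vectors already seen. At each step it uses the conditional distribution of the next vector, and a lower bound for the number of its possible values. In the presence of a form, this calls for Witt's lemma and a count of the points of a quadric in an affine subspace. The details are developed by Eberhard and Jezernik \cite[Secs.~2--4]{EJ}.

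We keep the idea of following vectors and restarting. We also use the device of multiplying one generator by an element of a pointwise stabiliser, as in Ab\'ert \cite{Ab}. The new point is that \emph{no individual orbit has to be determined or bounded from below}. We build one basis, shared by all the generators, and look at the orbits along its stabiliser chain. Their sizes multiply to the order of the group. Each has an obvious upper bound, and the product of these bounds exceeds the order of the group only by a factor $q^{O(n)}$, which we can afford to lose. This removes the need for Witt's lemma and for counting on quadrics. It also makes it unnecessary to treat separately the linear groups, the groups $SU_n(q)$ and $\Omega_n^{(\pm)}(q)$, or words of length~$2$.

\section{Proof of Theorem \ref{prob}}

Let $\Omega$ be one of $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$, $\Omega_n^{(\pm)}(q)$, with $n\ge7$. As usual, orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic groups. The natural module is $V=\F_Q^n$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. Except in the linear case, $V$ carries a non-degenerate bilinear or hermitian form $(\,,\,)$. By $Cl_n(q)$ we mean any group $G=H/Z$, where $\Omega\le H\le GL(V)$, the group $H$ preserves the form if there is one, and $Z\le H$ consists of scalars. Thus $P_G(w)$ is at most the probability that $w(g)$ is scalar for uniform $g\in H^k$.

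Put $\delta=1$ and $u_t=Q^n$ in the linear case, and $\delta=2$ and $u_t=Q^{n-t+1}$ in the other cases. Let $M=u_1\cdots u_n$, so that $M=Q^{n^2}$ or $Q^{n(n+1)/2}$ respectively. The one fact we need about $\Omega$ is that $|\Omega|\ge q^{d-1}$, where $d=n^2-1$, $n^2-1$, $\binom{n+1}2$, $\binom n2$ in the four cases.\footnote{The order formulae \cite[Ch.~2]{KL} read $|\Omega|=e^{-1}q^d\prod_j(1\pm q^{-j})$. Here $e=2$ for orthogonal groups with $q$ odd, and $e=1$ otherwise. The exponents $j$ are $2,3,\dots,n$ for $SL_n$ and $SU_n$; they are $2,4,\dots,n-2$ and $n/2$ for $\Omega_n^\pm$ with $n$ even; and otherwise they are $2,4,\dots,2\lfloor n/2\rfloor$. For $n\ge7$ the product is therefore at least $1-\sum_{j\ge2}q^{-j}\ge e/q$.}
Since $M\le q^dQ^n$ in each case, this gives
\begin{equation}\label{order}
M/|H|\le Q^{n+1}.
\end{equation}

Fix an ordering of $V$, and a sequence $y_1,y_2,\dots$ of free generators of $F_k$ and their inverses with $y_{t+1}\ne y_t^{-1}$ for all $t$. To each $g\in H^k$ we attach a basis $v_1,\dots,v_n$ of $V$, writing $V_t=\langle v_1,\dots,v_t\rangle$ and $V_0=0$. Let $v_1$ be the first non-zero vector. Call $t$ a \emph{stop} if $y_t(g)v_t\in V_t$, and for $t<n$ set
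\[
v_{t+1}=\begin{cases}
y_t(g)v_t&\text{if $t$ is not a stop,}\\
\text{the first vector outside $V_t$}&\text{if $t$ is a stop.}
\end{cases}
\]
Either way, $y_t(g)v_t\in V_{t+1}$.

Let $H_t$ be the pointwise stabiliser of $V_t$ in $H$, and let $o_t=|H_{t-1}:H_t|$ be the size of the orbit $H_{t-1}v_t$. These depend on $g$, but we always have
\begin{equation}\label{chain}
o_1\cdots o_n=|H|\qquad\text{and}\qquad o_t\le u_t.
\end{equation}
The equality holds because $H_0=H$ and $H_n=1$. The inequality is trivial in the linear case. In the other cases $(hv_t,v)=(v_t,v)$ for $h\in H_{t-1}$ and $v\in V_{t-1}$, so the orbit lies in $v_t+V_{t-1}^\perp$, a set of size $u_t$.

\begin{lemma}\label{stops}
Let $T\subseteq\{1,\dots,n\}$. For uniform $g\in H^k$, the probability that every element of $T$ is a stop is at most $\frac{M}{|H|}\prod_{t\in T}(Q^t/u_t)$.
\end{lemma}

\begin{proof}
Let $X_t=o_t/Q^t$ if $t$ is a stop, and $X_t=0$ otherwise. We claim that
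\begin{equation}\label{mean}
\E\prod_{t\in T}X_t\le1.
\end{equation}
This suffices. For if every element of $T$ is a stop, then \eqref{chain} gives
\[
\prod_{t\in T}X_t=\frac{|H|}{\prod_{t\notin T}o_t}\prod_{t\in T}Q^{-t}\ \ge\ \frac{|H|}{M}\prod_{t\in T}\frac{u_t}{Q^t},
\]
and Markov's inequality applies.

The claim is clear for empty $T$. Otherwise let $t=\max T$. For $h\in H$, let $g*h$ be obtained from $g$ by altering just the coordinate that occurs in $y_t$, in such a way that $y_t(g*h)=y_t(g)h$. This is a free right action of $H$ on $H^k$. If $h\in H_{t-1}$, then
\[
y_s(g*h)v_s=y_s(g)v_s\qquad\text{for all }s<t.
\]
Indeed, this is obvious if $y_s\ne y_t^{\pm1}$. If $y_s=y_t$, it holds because $h$ fixes $v_s$. If $y_s=y_t^{-1}$, then $s\le t-2$ and $y_s(g*h)=h^{-1}y_s(g)$, and $h$ fixes $y_s(g)v_s\in V_{s+1}\subseteq V_{t-1}$.

So $g$ and $g*h$ give the same vectors $v_1,\dots,v_t$ and the same stops before $t$. In particular they give the same group $H_{t-1}$, and hence the sets $g*H_{t-1}$ partition $H^k$. On each of these sets $o_t$ and $X_1,\dots,X_{t-1}$ are constant. For uniform $h\in H_{t-1}$, the vector $y_t(g*h)v_t=y_t(g)hv_t$ is uniform on a set of size $o_t$, so it lies in $V_t$ with probability at most $Q^t/o_t$. Thus $X_t$ has mean at most $1$ on each set of the partition. Removing $t$ from $T$ therefore cannot decrease the left side of \eqref{mean}, and the claim follows by induction.
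\end{proof}

We now show that, for any word $w\ne1$ of length at most $\ell$, and any positive integer $m\le n/\ell$,
\begin{equation}\label{key}
P_G(w)\le Q^{n+1}\prod_{i=1}^m Q^{\delta i\ell-n+1}.
\end{equation}
Conjugating $w$ does not affect the left side, and the right side increases with $\ell$. So we may take $w=y_\ell\cdots y_1$ to be cyclically reduced of length $\ell$, and extend the sequence of letters by $y_{t+\ell}=y_t$.

Suppose $w(g)$ is scalar. Then each of the $m$ intervals $(i-1)\ell<t\le i\ell$ contains a stop: if none of its first $\ell-1$ elements is a stop, then
\[
y_{i\ell}(g)v_{i\ell}=w(g)v_{(i-1)\ell+1}\in V_{i\ell},
\]
so the last one is. Sum the bound of Lemma~\ref{stops} over the sets $T$ consisting of one element from each interval. We obtain
\begin{equation}\label{union}
P_G(w)\le\frac{M}{|H|}\prod_{i=1}^m\ \sum_{(i-1)\ell<t\le i\ell}\frac{Q^t}{u_t}.
\end{equation}
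As $Q^t/u_t\le Q^{\delta t-n}$, the $i$th sum is at most $Q^{\delta i\ell-n+1}$. Together with \eqref{order}, this proves \eqref{key}.

It remains to choose $m$. Put $D=\delta\ell$, and write $n-1=mD+r$ with $0\le r<D$. Then
\[
\sum_{i=1}^m(n-1-iD)=\frac{(n-1)(n-1-D)+r(D-r)}{2D}\ge\frac{(n+1)(n-3-D)}{2D},
\]
so \eqref{key} gives
\[
\log_QP_G(w)\le-\frac{(n+1)(n-3D-3)}{2D}.
\]
If $n\ge9(1+\frac2\e)\ell$, then $3D+3\le9\ell\le\frac{\e n}{2+\e}$. The right side is then at most $-\frac{n(n+1)}{\delta(2+\e)\ell}$. Since $|G|\le M\le Q^{n(n+1)/\delta}$ by \eqref{chain}, Theorem~\ref{prob} follows. \qed

\begin{remark}
With less rounding, \eqref{union} gives the constants noted in \cite{LiSh}, namely $c=4(1+\frac2\e)$ in the linear case and $c=7(1+\frac2\e)$ otherwise. We may assume $\ell\ge2$, since $P_G(w)=|G|^{-1}$ for $\ell=1$. In the linear case $M/|H|\le Q^2$, so for $n\ge4\ell$ the same computation gives
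\[
\log_QP_G(w)\le2-\frac{(n-1)(n-1-\ell)}{2\ell}\le-\frac{n(n-\ell-3)}{2\ell}.
\]
Now use $\ell+3\le4\ell$ and $|G|\le Q^{n^2}$. In the other cases the $i$th sum in \eqref{union} is at most $Q^{2i\ell-n}$. Taking $m=\lfloor n/2\ell\rfloor$ gives
\[
\log_QP_G(w)\le n+1-\frac{n(n-2\ell)}{4\ell}\le-\frac{(n+1)(n-6\ell-1)}{4\ell},
\]
and we use $6\ell+1\le7\ell$ and $|G|\le Q^{n(n+1)/2}$.
\end{remark}

\section{Deduction of Theorem \ref{girth}}

Put $\lambda=\log_2(2k-1)$ and $L=\lfloor Bn\rfloor$; we may assume $L\ge1$. The number of non-trivial reduced words of length at most $L$ is
\[
\sum_{\ell=1}^L2k(2k-1)^{\ell-1}\le2(2k-1)^L\le Q^{\lambda L+1}.
\]
By \eqref{key} with $\ell=L$ and $m=2$, each of them satisfies $P_G(w)\le Q^{6L-n+3}$. Hence the probability that $\Gamma(G,S)$ has girth at most $Bn$ is at most
\[
Q^{(6+\lambda)L-n+4}\le Q^{4-n/2}\le q^{4-n/2}.
\]
For $n\ge9$ this is at most $q^{-n/18}$. Finally, $|G|\le q^{2n^2}$. It follows that $q^{-n/18}\to0$ as $|G|\to\infty$, and that $Bn\ge b\sqrt{\log|G|}$. \qed

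\end{document}
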